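\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newenvironment{pf}
{\begin{trivlist} \item \noindent{\sc Proof. }}
{{\hfill $\Box$} \end{trivlist}}
\newenvironment{pfof}[1]
{\begin{trivlist} \item \noindent{\sc Proof of\ #1. }}
{{\hfill $\Box$} \end{trivlist}}

\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\prob}{{\mathbf P}}
\newcommand{\expe}{{\mathbf E}}
\newcommand{\conn}[1]{\stackrel{\leq #1}{\longleftrightarrow}}

\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\newcommand{\dof}{\bf}

\begin{document}

\title{A Short Proof of the Metastability Threshold for Modified
Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Activate each site of $\{1,\ldots,L\}^d$ independently with probability
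$p$, and then repeatedly activate every site that has an active neighbour
along each coordinate axis. Holroyd proved that for small $p$ the cube is
likely to fill if the $(d-1)$-fold iterated logarithm of $L$ exceeds
$(\pi^2/6+\epsilon)/p$, and unlikely to fill if it is below
$(\pi^2/6-\epsilon)/p$. We give a short proof for all $d\geq 2$, including
the planar case, which the original argument takes as an input. In the
plane, hierarchies and variational principles are replaced by one induction
using an explicit subadditive function. Higher dimensions follow from a
recursion for a single expected volume. The only results quoted are the
Harris and Van den Berg--Kesten inequalities.
\end{abstract}

\section{Introduction}

Let each site of $\zd$ be {\dof occupied} with probability $p\in(0,1)$,
independently of the others. Write $X$ for the set of occupied sites and
$e_1,\ldots,e_d$ for the coordinate vectors. The {\dof modified bootstrap
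percolation model} starts with the occupied sites active, and repeatedly
activates any site $x$ such that, for every $i$, at least one of $x\pm e_i$
is active.

A finite set $S\subset\zd$ is {\dof internally spanned} ({\dof i.s.}) if
the model confined to $S$ activates all of $S$. Equivalently, the sites of
$S$ can be arranged in a {\dof spanning list}: one in which every
unoccupied site $x$ comes after $x+e_i$ or after $x-e_i$, for each $i$.
(For a cube in dimension $d\geq2$, confinement just means ignoring the
occupied sites outside it, since activity cannot spread out of a cube.)
For a positive integer $L$ put $Q^d(L):=\{1,\ldots,L\}^d$ and
$$I^d(L):=\prob\big(Q^d(L)\text{ is i.s.}\big).$$
Writing $\exp^n$ for the exponential function iterated $n$ times, set
$$\ell_d(a):=\exp^{d-1}\frac ap\qquad\text{and}\qquad
\lambda:=\frac{\pi^2}{6}.$$
Our purpose is to give a simple proof of the following theorem of Holroyd
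\cite{h-boot},\cite{h-mod}.

\begin{thm}
\label{main}
Fix $d\geq2$ and $\epsilon>0$, and let $L=L(p)$ be a positive integer.
As $p\to0$,
\begin{mylist}
\item if $L\geq\ell_d(\lambda+\epsilon)$ then $I^d(L)\to1$;
\item if $L\leq\ell_d(\lambda-\epsilon)$ then $I^d(L)\to0$.
\end{mylist}
\end{thm}
Since $\epsilon$ is arbitrary, this includes the cases
$L=\lfloor\ell_d(\lambda\pm\epsilon)\rfloor$.

\subsubsection*{Remarks}

The iterated exponential scale was identified by Aizenman and Lebowitz
\cite{aiz-leb}, Cerf and Cirillo \cite{cerf-c} and Cerf and Manzo
\cite{cerf-m}. They treated the standard model, in which any $d$ active
neighbours suffice. The sharp threshold for that model was found in
\cite{h-boot},\cite{bbm},\cite{bbdm}.

The original proof of Theorem \ref{main}(ii) has two substantial parts.
The case $d=2$ comes from \cite{h-boot}. There the history of a rectangle
is recorded in a tree, called a hierarchy, built on four length scales, and
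its probability is bounded by means of a variational problem for paths.
The passage to $d\geq3$ in \cite{h-mod} bounds a two-point function by
summing over all possible positions of exceptional slices of a cube.

There are more recent approaches to the plane. Hartarsky and Teixeira
\cite{ht} avoid working directly with hierarchies for two related models,
but use the bounds of \cite{h-boot} as an input. Hartarsky, Maura and
Teixeira \cite{hmt} determine the second-order term for the planar modified
model. Their Section 3 contains a new proof of the hard part of the case
$d=2$, by way of a different kind of hierarchy and a truncated variational
problem. The results of \cite{ht},\cite{hmt} are much more precise than
Theorem \ref{main}; we aim only at the leading constant.

Several of our ingredients are old, although we prove all of them. Growth
through faces goes back to \cite{aiz-leb},\cite{schonmann}. The merging of
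rectangles and the extraction of a spanned set of intermediate size are
from \cite{aiz-leb}. The disjoint splitting of a rectangle, and the border
event of Lemma \ref{border} with its treatment of corners, are adapted from
\cite{h-boot}. Induction on the size of a rectangle appears in
\cite{hm},\cite{ht}, alongside hierarchies or bounds derived from them.
Counting paths through slices is the idea of \cite{cerf-c},\cite{cerf-m};
we use it with the slices of thickness one and the connection event of
\cite{h-mod}. What we believe to be new is the function (\ref{phi}) with
the induction in Lemma \ref{rect}, and the way in which the two inductions
on dimension are closed.

\subsubsection*{Proof outline}

For the lower bound (i), we let a cube grow from one occupied site, and
then give this growth many independent chances to start. By carrying a
stretched exponential bound on $1-I^d(L)$ through the induction, we avoid
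both a separate construction of seeds and a renormalization argument.

For the upper bound (ii) in the plane, the cost (minus the log-probability)
of adding a column to a rectangle is a convex function $f$ of its rescaled
height. We want a function $\Phi$ of the two side lengths that increases
no faster than this cost, and is subadditive, so that merging two
rectangles brings no advantage. If the cost were $z\mapsto(t-z)_+$, then
$t^2-(t-x)_+(t-y)_+$ would be such a function. Since $f$ is a mixture of
these costs, we obtain $\Phi$ by integrating over $t$. A direct induction
then shows that a rectangle is i.s.\ with probability at most $e^{-\Phi}$.

In higher dimensions we follow one quantity: the expected number
$\chi_d(n)$ of sites joined to the origin by a connected i.s.\ set of
diameter at most $n$. Path counting shows that if $\chi_{d-1}(n)$ is small
then so is $\chi_d(e^n)$. This deals with every $d\geq4$. Started from
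$d=1$, it also supplies the small-scale estimates needed for $d=2,3$. The
planar bound enters at $d=3$, where it is enough to show that a thin slab
is crossed with probability at most $1/e$.

\subsubsection*{Notation and conventions}

Distances, diameters and $\|\cdot\|$ refer to the supremum norm, while
connectedness refers to the nearest-neighbour graph. A {\dof droplet} is a
non-empty connected i.s.\ set; it need not be maximal. A {\dof slice} is a
hyperplane $\{x\in\zd:x_i=j\}$. Identifying it with ${\mathbb Z}^{d-1}$,
we may speak of its $(d-1)$-i.s.\ subsets and its $(d-1)$-droplets. The
following facts are obtained by concatenating or restricting spanning
lists.
\begin{itemize}
\itemsep 0pt
\item[(a)] A finite union of i.s.\ sets is i.s., and so is every component
of an initial segment of a spanning list.
\item[(b)] The intersection of an i.s.\ set with a slice is $(d-1)$-i.s.
\item[(c)] Let $S$ be i.s., and let $F$ be a $(d-1)$-i.s.\ subset of a
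slice perpendicular to $e_i$. If $S$ contains $F+e_i$ or $F-e_i$, then
$S\cup F$ is i.s.
\end{itemize}

Put $q:=-\log(1-p)$, so that $q\sim p$ as $p\to0$, and for $z>0$ let
$$f(z):=-\log(1-e^{-z})=\sum_{j\geq1}\frac{e^{-jz}}{j}.$$
A given set of $n$ sites meets $X$ with probability $e^{-f(qn)}$; this is
also the value of $I^1(n)$. We have $f''(t)=\sum_j je^{-jt}>0$, and
integration term by term gives
\begin{equation}
\label{integrals}
\int_0^\infty\! f=\lambda,\qquad
\int_0^\infty\!(t-z)_+f''(t)\,dt=f(z),\qquad
\int_0^\infty\! t^2f''(t)\,dt=2\lambda.
\end{equation}

Let $E_1,\ldots,E_k$ be increasing events depending on finitely many sites.
The Harris inequality states that they all occur with probability at least
$\prod_i\prob(E_i)$. They {\dof occur disjointly} if there are pairwise
disjoint sets $W_i\subseteq X$ such that the occupation of $W_i$ guarantees
$E_i$. The Van den Berg--Kesten (BK) inequality states that this has
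probability at most $\prod_i\prob(E_i)$. Both are proved in
\cite[Chapter 2]{g2}.

The phrase ``for small $p$'' allows a threshold depending on fixed
parameters such as $d,a,B$, but not on the cube or rectangle under
consideration.

\section{Lower Bound}

Let $\rho_d:=\inf_{L\geq1}I^d(L)$.

\begin{lemma}
\label{growth}
Let $\kappa_2=2$, and $\kappa_d=2^d$ for $d\geq3$. For $d\geq2$ and
integers $1\leq b\leq L$,
\begin{align}
\label{grow}
I^d(L+1)&\geq I^d(L)\,I^{d-1}(L)^{\kappa_d},\\
\label{nucleate}
1-I^d(L)&\leq\exp\big(-\rho_d\lfloor L/b\rfloor^d\big)
+dL^d\big(1-I^{d-1}(b)\big).
\end{align}
\end{lemma}

\begin{pf}
We obtain $Q^d(L+1)$ from $Q^d(L)$ by adding in turn the layers
$$\{1,\ldots,L+1\}^{i-1}\times\{L+1\}\times\{1,\ldots,L\}^{d-i},
\qquad i=1,\ldots,d.$$
The $i$th layer is a union of $2^{i-1}$ copies of $Q^{d-1}(L)$, so for
$d\geq3$ the bound (\ref{grow}) follows from (a), (c) and the Harris
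inequality. When $d=2$ the layers are segments of lengths $L$ and $L+1$,
and we use $I^1(L+1)\geq I^1(L)$ instead.

Next suppose that some copy of $Q^d(b)$ in $Q^d(L)$ is i.s., and that all
copies of $Q^{d-1}(b)$ in $Q^d(L)$ are $(d-1)$-i.s. Enlarge the former
cube through a sequence of boxes to $Q^d(L)$, one layer at a time. Each
layer is a union of copies of $Q^{d-1}(b)$, so $Q^d(L)$ is i.s.\ by (a) and
(c). Since $Q^d(L)$ contains $\lfloor L/b\rfloor^d$ disjoint copies of
$Q^d(b)$ and at most $dL^d$ copies of $Q^{d-1}(b)$, we get
(\ref{nucleate}).
\end{pf}

\begin{pfof}{Theorem \ref{main}(i)}
We prove the following statements in the order
$({\rm A}_2),({\rm B}_2),({\rm A}_3),({\rm B}_3),\ldots$; the second
implies the result.
\begin{itemize}
\item[$({\rm A}_d)$] For each $a>\lambda$, we have
$\rho_d\geq\ell_d(a)^{-d}$ for small $p$.
\item[$({\rm B}_d)$] For each $a>\lambda$ there is $c>0$ such that, for
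small $p$, we have $1-I^d(L)\leq\exp(-L^c)$ for all $L\geq\ell_d(a)$.
\end{itemize}
Given $a>\lambda$, fix $a'\in(\lambda,a)$ and define $\gamma\in(0,1/2)$ by
$a'/a=1-2\gamma$. For $d\geq2$ and small $p$,
\begin{equation}
\label{scales}
\ell_d(a')\leq\ell_d(a)^{1-2\gamma}.
\end{equation}

Statement $({\rm A}_2)$ holds because, by (\ref{grow}), (\ref{integrals})
and the monotonicity of $f$,
$$\rho_2\geq p\exp\Big(-2\sum_{j\geq1}f(qj)\Big)\geq pe^{-2\lambda/q}.$$

To prove $({\rm B}_d)$, take $L\geq\ell_d(a)$ and
$b=\lceil L^\gamma\rceil$. By $({\rm A}_d)$ for $a'$ and (\ref{scales}),
for small $p$,
$$\rho_d\lfloor L/b\rfloor^d\geq
\big(L^{2\gamma-1}\cdot L^{1-\gamma}/4\big)^d\geq L^\gamma.$$
Also $1-I^{d-1}(b)\leq\exp(-b^{c'})$ for a constant $c'\in(0,1)$. For
$d=2$ this is because $1-I^1(b)\leq e^{-pb}$ and $b\geq p^{-2}$. For
$d\geq3$ it follows from $({\rm B}_{d-1})$, as
$b\geq\log L\geq\ell_{d-1}(a)$. Now (\ref{nucleate}) gives $({\rm B}_d)$
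with $c=\gamma c'/2$.

To prove $({\rm A}_{d+1})$, put $\ell=\ell_d(a')$ and iterate (\ref{grow})
in dimension $d+1$. Bound $I^d(j)$ by $({\rm A}_d)$ for $j<\ell$ and by
$({\rm B}_d)$ for $j\geq\ell$, both applied with $a'$. For small $p$ this
yields
$$\log\frac1{\rho_{d+1}}\leq\log\frac1p+\kappa_{d+1}
\Big(d\ell\log\ell+2\sum_{j\geq\ell}\exp(-j^c)\Big)\leq\ell_d(a),$$
where the last step uses (\ref{scales}). Thus
$\rho_{d+1}\geq1/\ell_{d+1}(a)$, which is more than we need.
\end{pfof}

\section{Upper Bound}

Write $x\conn{n}y$ if $x$ and $y$ belong to a common droplet of diameter at
most $n$. This is an increasing event depending on finitely many sites.
For real $n\geq0$ let
$$\chi_d(n):=\sum_{y\in\zd}\prob\big(0\conn{n}y\big).$$
The sum includes $y=0$, and is non-decreasing in $n$. We deduce Theorem
\ref{main}(ii) from the next two results.

\begin{thm}
\label{plane}
Fix $a\in(0,\lambda)$. For small $p$ and every $L$, the probability that
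$Q^2(L)$ contains a droplet of diameter at least $p^{-2}$ is at most
$L^2e^{-2a/p}$.
\end{thm}

\begin{thm}
\label{sub-crit}
Fix $a\in(0,\lambda)$. As $p\to0$ we have $\chi_2(p^{-2})\to0$, and
$\chi_d(\ell_d(a))\to0$ for each $d\geq3$.
\end{thm}

\begin{pfof}{Theorem \ref{main}(ii)}
We may assume $\epsilon<\lambda$. An i.s.\ cube is a droplet, so
$I^d(L)\leq\chi_d(n)$ whenever $L-1\leq n$. Hence Theorem \ref{sub-crit}
gives the result unless $d=2$ and $L-1>p^{-2}$. In that case Theorem
\ref{plane} with $a=\lambda-\epsilon/2$ gives
$I^2(L)\leq e^{-\epsilon/p}$.
\end{pfof}

\subsubsection*{Two dimensions}

A {\dof rectangle} $R$ is a product of two non-empty finite intervals of
integers. If it has $m$ columns and $n$ rows, we call $(m,n)$ its
{\dof dimensions} and put $\sigma(R):=m+n$. Let $[A]$ be the smallest
rectangle containing $A$. Two rectangles {\dof touch} if the distance
between them is at most $1$.

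Define {\dof aggregates} recursively. A single site is an aggregate, and
if $A,A'$ are disjoint aggregates such that $[A]$ and $[A']$ touch, then
$A\cup A'$ is an aggregate. By induction, the projections of an aggregate
on the two axes are intervals. So an aggregate $A$ meets every row and
column of $[A]$, and in the recursive step each dimension of $[A\cup A']$
is at most the sum of those of $[A]$ and $[A']$.

By repeatedly passing to the larger part, we obtain from any aggregate $A$
a {\dof descent} $A=A_0\supset A_1\supset\cdots$, ending in a single site.
Here $A_{i+1}$ and $A_i\setminus A_{i+1}$ are aggregates whose rectangles
touch, and
$$\sigma([A_{i+1}])\geq\sigma([A_i\setminus A_{i+1}]),
\qquad\text{so that}\qquad
\sigma([A_{i+1}])\geq\tfrac12\sigma([A_i]).$$

\begin{lemma}
\label{aggregate}
If $T\subset{\mathbb Z}^2$ is a droplet, then $X\cap T$ is an aggregate and
$T\subseteq[X\cap T]$.
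\end{lemma}

\begin{pf}
Partition $X\cap T$ into as few aggregates as possible. Then no two of
their rectangles touch. These rectangles cover $T$, by induction along a
spanning list. Indeed, an unoccupied site $x$ comes after a horizontal and
a vertical neighbour. These two are at distance $1$, so they lie in the
same rectangle, which therefore contains $x$. As $T$ is connected, there
is only one rectangle.
\end{pf}

Fix $B>1$. For real $x,y\geq0$ define
\begin{equation}
\label{phi}
\Phi(x,y):=\frac1q\int_{1/B}^B
\big(t^2-(t-qx)_+(t-qy)_+\big)f''(t)\,dt
\end{equation}
and
$$g(y):=\int_{1/B}^B(t-qy)_+f''(t)\,dt.$$
For a rectangle $R$ of dimensions $(m,n)$ write $\Phi(R):=\Phi(m,n)$.
Until the end of the proof of Theorem \ref{plane}, let
$$K:=g(0),\qquad\delta:=f(4B),\qquad k:=p^{-1/3}.$$
Note that $K$ and $\delta$ are positive constants depending only on $B$.

\begin{lemma}
\label{potential}
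For $x,y,r,s\geq0$,
\begin{mylist}
\item $0\leq\Phi(x+r,y+s)-\Phi(x,y)\leq rg(y)+sg(x)\leq K(r+s)$;
\item $\Phi(x+r,y+s)\leq\Phi(x,y)+\Phi(r,s)$;
\item $g(y)+\delta\leq f(qy)$ if $0<y\leq4B/q$.
\end{mylist}
\end{lemma}

\begin{pf}
The derivative
$$\frac{\partial\Phi}{\partial x}(x,y)
=\int_{1/B}^B{\bf 1}[t>qx]\,(t-qy)_+f''(t)\,dt$$
is continuous, is non-increasing in both variables, and lies between $0$
and $g(y)\leq K$. The symmetric statements hold for
$\partial\Phi/\partial y$. Integrating along the segment from $(x,y)$ to
$(x+r,y+s)$ gives (i). Comparing with the parallel segment from $(0,0)$,
where $\Phi$ vanishes, gives (ii). Finally, if $0<qy\leq4B$ then by
(\ref{integrals}),
$$f(qy)-g(y)\geq\int_{4B}^\infty(t-4B)f''(t)\,dt=\delta.$$
\end{pf}

For rectangles $S\subseteq R$, let $D(S,R)$ be the event that every row and
every column of $R$ that is disjoint from $S$ contains an occupied site.

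\begin{lemma}
\label{border}
For small $p$, if $S\subseteq R$ are rectangles with $\sigma(R)\leq4B/q$
and $\Delta:=\sigma(R)-\sigma(S)\leq k$, then
$$\prob\big(D(S,R)\big)\leq2\exp\big(\Phi(S)-\Phi(R)-\delta\Delta\big).$$
\end{lemma}

\begin{pf}
Let $S$ and $R$ have dimensions $(m,n)$ and $(m+r,n+s)$, and put
$u=e^{-g(n)-\delta}$ and $v=e^{-g(m)-\delta}$. Condition on the states of
the $rs$ corner sites, which lie in both a new row and a new column, and
let $Y$ be the number of them that are occupied. At least $r-Y$ of the new
columns have no occupied corner site. Each of these needs an occupied site
among its other $n$ sites, which has probability $e^{-f(qn)}\leq u$ by
Lemma \ref{potential}(iii). Likewise, at least $s-Y$ new rows each impose
a condition of probability at most $v$. All these conditions concern
disjoint sets of sites, so
$$\prob\big(D(S,R)\big)\leq u^rv^s\,\expe\big[(uv)^{-Y}\big]
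\leq u^rv^s\big(1+pe^{2K+2\delta}\big)^{k^2}\leq2u^rv^s$$
for small $p$, because $pk^2\to0$. Now apply Lemma \ref{potential}(i).
\end{pf}

Let $E(R)$ be the event that $R=[A]$ for some aggregate $A\subseteq X$. It
is increasing and depends only on the sites of $R$. The next lemma is the
main planar estimate. Its second term is there to make the induction work:
a split earns this term twice, and the spare copy pays for a union bound.

\begin{lemma}
\label{rect}
For small $p$, every rectangle $R$ with $\sigma(R)\leq4B/q$ satisfies
$$\prob\big(E(R)\big)\leq
\exp\big(-\Phi(R)-\delta\min\{\sigma(R),k\}\big).$$
\end{lemma}

\begin{pf}
Take $p$ small enough that Lemma \ref{border} applies and
\begin{equation}
\label{small}
3kp\leq e^{-2(K+\delta)},\qquad 2(4B/q)^8\leq e^{\delta k}.
\end{equation}
We use induction on $\sigma(R)$. First let $\sigma(R)\leq3k$, and let $R$
have dimensions $(m,n)$, with $m\geq n$ by symmetry. On $E(R)$ each column
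meets $X$, so
$$\prob\big(E(R)\big)\leq(np)^m\leq(3kp)^{\sigma(R)/2}
\leq e^{-(K+\delta)\sigma(R)}.$$
This suffices, since $\Phi(R)\leq K\sigma(R)$ by Lemma \ref{potential}(i).

Now let $\sigma(R)>3k$, and suppose that $R=[A]$ for an aggregate
$A\subseteq X$. In a descent from $A$, let $A_i$ be the last term with
$\sigma([A_i])>\sigma(R)-k$. It is not a single site, as
$\sigma(R)-k>2k>2$. Put
$$U=[A_{i+1}],\quad V=[A_i\setminus A_{i+1}],\quad
S=[U\cup V]=[A_i],\quad\Delta=\sigma(R)-\sigma(S).$$
Then $U$ and $V$ are touching subrectangles of $R$, and
\begin{equation}
\label{pair}
\Delta<k,\qquad\sigma(V)\leq\sigma(U)\leq\sigma(R)-k.
\end{equation}
Moreover $E(U)$ and $E(V)$ occur disjointly, and $D(S,R)$ occurs.

We bound the probability of this for a fixed touching pair $U,V$ satisfying
(\ref{pair}). Since $\sigma(S)\leq\sigma(U)+\sigma(V)$, we have
$\sigma(U)\geq\sigma(S)/2>k$ and
$\sigma(V)+\Delta\geq\sigma(R)-\sigma(U)\geq k$. Therefore
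$$\min\{\sigma(U),k\}+\min\{\sigma(V),k\}+\Delta\geq2k.$$
Also $\Phi(S)\leq\Phi(U)+\Phi(V)$, by Lemma \ref{potential}(i),(ii). The
event $D(S,R)$ is independent of the sites of $S$. Hence, by the BK
inequality, the inductive hypothesis and Lemma \ref{border}, the
probability in question is at most
$$\prob\big(E(U)\big)\,\prob\big(E(V)\big)\,\prob\big(D(S,R)\big)
\leq2\exp\big(-\Phi(R)-2\delta k\big).$$
There are at most $\sigma(R)^8\leq(4B/q)^8$ pairs $U,V$. Summing over them
and using (\ref{small}) gives $\prob(E(R))\leq\exp(-\Phi(R)-\delta k)$.
\end{pf}

\begin{pfof}{Theorem \ref{plane}}
By (\ref{integrals}) we can fix $B$ so that
$$J:=\int_{1/B}^Bt^2f''(t)\,dt>2a.$$
For small $p$ we have $2<2B/q\leq p^{-2}$. If $Q^2(L)$ contains a droplet
of diameter at least $p^{-2}$, then by Lemma \ref{aggregate} it contains an
aggregate $A\subseteq X$ with $\sigma([A])\geq2B/q$. Each step of a
descent at most halves $\sigma$, so $E(R)$ occurs for some
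$R\subseteq Q^2(L)$ with $2B/q\leq\sigma(R)\leq4B/q$. One dimension of
such a rectangle is at least $B/q$, so $\Phi(R)=J/q$ by (\ref{phi}). By
Lemma \ref{rect} the required probability is at most
$L^2(4B/q)^2e^{-J/q}$, which is less than $L^2e^{-2a/p}$ for small $p$.
\end{pfof}

\subsubsection*{Higher dimensions}

Let $d\geq2$. Call $x_d$ the {\dof height} of a site $x$, and call slices
of constant height {\dof horizontal}. For an integer $h\geq1$, let
$r_d(h)$ be the probability that some droplet of diameter at most $2h$
contains both the origin and a site of height $h$.

\begin{lemma}
\label{scale}
For every integer $h\geq1$ and real $N\geq1$,
$$\chi_d(N)\leq\chi_d(h)+d\,(3N)^{2d}\,r_d(h).$$
\end{lemma}

\begin{pf}
The box $\Lambda=[-N,N]^d\cap\zd$ has at most $(3N)^d$ sites, and contains
every droplet relevant to $\chi_d(N)$. So
$\chi_d(N)\leq\chi_d(h)+(3N)^d\,\prob(G)$, where $G$ is the event that
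$\Lambda$ contains a droplet of diameter at least $h$.

Given such a droplet, take the shortest initial segment of a spanning list
that has a component $T$ of diameter at least $h$. By (a), $T$ is a
droplet. It contains the last site $z$ of the segment, and each component
of $T\setminus\{z\}$ has diameter at most $h-1$ and contains a neighbour of
$z$. So $T$ has diameter at most $2h$. Being connected, it contains sites
$x,y$ with $y_i-x_i=h$ for some $i$. Summing over $x$ and $i$ gives
$\prob(G)\leq d\,(3N)^d\,r_d(h)$.
\end{pf}

A {\dof chain} of length $k$ is a sequence $S_1,\ldots,S_k$ of pairwise
disjoint $(d-1)$-droplets in horizontal slices, such that each $S_{i+1}$
meets $S_i+e_d$ or $S_i-e_d$. Thus the heights of consecutive terms differ
by exactly $1$.

\begin{lemma}
\label{chain}
{\ }
\begin{mylist}
\item If $x$ and $y$ lie in a droplet $T\subset\zd$, then $T$ contains a
chain with $x$ in its first term and $y$ in its last.
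\item Given $x$, $k$ and $n$, the probability that there is a chain of
length $k$, with $x$ in its first term and all terms of diameter at most
$n$, is at most $(2\chi_{d-1}(n))^k$.
\end{mylist}
\end{lemma}

\begin{pf}
The components of the intersections of $T$ with the horizontal slices
partition $T$. They are $(d-1)$-droplets by (a) and (b), and two of them
can be adjacent only in direction $e_d$. A shortest sequence of adjacent
components leading from $x$ to $y$ proves (i).

A chain as in (ii) provides sites $u_i,v_i\in S_i$ with $u_1=x$ and
$u_{i+1}=v_i\pm e_d$. The $k$ events $u_i\conn{n}v_i$, each understood in
the $(d-1)$-dimensional model of its slice, then occur disjointly. Apply
the BK inequality and sum over $v_k,u_k,v_{k-1},\ldots,u_2,v_1$ in that
order. Each $v_i$ contributes a factor $\chi_{d-1}(n)$, and each $u_i$ a
factor $2$.
\end{pf}

\begin{lemma}
\label{lift}
Let $d\geq2$ and $n=n(p)\geq2$. If $\chi_{d-1}(n)\to0$ as $p\to0$, then
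$\chi_d(e^n)\to0$.
\end{lemma}

\begin{pf}
Put $\alpha=2\chi_{d-1}(n)$ and $h=\lfloor n/2\rfloor$. If $0\conn{n}y$,
then Lemma \ref{chain}(i) gives a chain from the origin with at least
$|y_d|+1$ terms, all of diameter at most $n$. Applying Lemma
\ref{chain}(ii) to the first $|y_d|+1$ of them, and using the symmetry
between coordinates, we get $\prob(0\conn{n}y)\leq\alpha^{\|y\|+1}$. In
the same way $r_d(h)\leq\alpha^{h+1}$. So, once $\alpha<1$, Lemma
\ref{scale} gives
$$\chi_d(e^n)\leq\alpha\sum_{y\in\zd}\alpha^{\|y\|}
+d\,9^d\big(e^{2d}\sqrt\alpha\,\big)^n,$$
and both terms tend to $0$ with $\alpha$.
\end{pf}

\begin{pfof}{Theorem \ref{sub-crit}}
Every droplet contains an occupied site, so $\chi_1(n)\leq(2n+1)^2p$, and
$\chi_1(p^{-1/3})\to0$. Two applications of Lemma \ref{lift} show that
$\chi_2(\exp p^{-1/3})$ and $\chi_3(\exp^2p^{-1/3})$ tend to $0$. In
particular,
\begin{equation}
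\label{crude}
\chi_2(p^{-2})\to0\qquad\text{and}\qquad\chi_3(e^{\lambda/p})\to0.
\end{equation}
Since $\ell_{d+1}(a)=\exp\ell_d(a)$, Lemma \ref{lift} also reduces every
case $d\geq4$ to the case $d=3$, which we now prove.

Fix $a<a'<a''<\lambda$, and let $h=\lfloor e^{a'/p}\rfloor$ and
$w=\lceil p^{-2}\rceil$. Consider the disjoint slabs
$$W_j:=\big([-2h,2h]^2\times[jw,(j+1)w)\big)\cap{\mathbb Z}^3,
\qquad0\leq j<\lfloor h/w\rfloor.$$
On the event defining $r_3(h)$, Lemma \ref{chain}(i) gives a chain in
$[-2h,2h]^3$ from height $0$ to height $h$. Its last term at height $jw$
and the following $w-1$ terms lie in $W_j$. Hence every slab contains a
chain of length $w$. These events are independent for different slabs.

If $W_j$ contains a chain of length $w$, then either one of its $w$
horizontal layers contains a $2$-droplet of diameter at least $p^{-2}$, or
all terms of the chain have diameter at most $p^{-2}$. By Theorem
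\ref{plane} and Lemma \ref{chain}(ii), the probability is therefore at most
$$w(4h+1)^2\Big[e^{-2a''/p}+\big(2\chi_2(p^{-2})\big)^w\Big].$$
This tends to $0$, by $a'<a''$ and (\ref{crude}), so it is at most $1/e$
for small $p$. Thus $r_3(h)\leq e^{-\lfloor h/w\rfloor}$, and Lemma
\ref{scale} with $N=\ell_3(a)$ gives
$$\chi_3(N)\leq\chi_3(h)+3(3N)^6e^{-\lfloor h/w\rfloor}.$$
The first term tends to $0$ by (\ref{crude}), and the second because
$\log N=e^{a/p}=o(h/w)$.
\end{pfof}

\section*{Open Problems}

\begin{mylist}
\item Is there a comparably short proof of the sharp threshold of
\cite{bbm},\cite{bbdm} for the standard model? Fact (b) fails there,
because a site can use both of its neighbours outside a slice.
\item By \cite{hmt}, the correction to $\lambda/p$ in the plane is of order
$p^{-1/2}\log(1/p)$. Does the same correction, with the same constant,
appear at the top of the tower of exponentials for every $d\geq3$?
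\end{mylist}

\end{document}
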